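\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\newtheorem{defn}{Definition}
\newtheorem{notn}[defn]{Notation}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{remark}[defn]{Remark}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{A short proof of Putinar's Positivstellensatz for cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Escorcielo and Perrucci which extends Putinar's
Positivstellensatz, with a degree bound, to cylinders $S \times \R$.
The certificate is written down directly from a partition of unity by Bernstein polynomials.
Neither P\'olya's Theorem nor any Positivstellensatz is used, and the only non-elementary
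ingredient is the \L{}ojasiewicz inequality. The same proof replaces the exponential in the
degree bound by a power.
\end{abstract}

\section{Introduction}

Putinar's Positivstellensatz (\cite{Put}) provides certificates of non-negativity on a set
$$
S = \{\bar x \in \R^n \ | \ g_1(\bar x) \ge 0, \dots, g_s(\bar x) \ge 0\},
$$
where $g_1, \dots, g_s \in \R[\bar X] = \R[X_1, \dots, X_n]$. Recall that the quadratic module
$M(g_1, \dots, g_s)$ consists of the polynomials $\sigma_0 + \sigma_1 g_1 + \dots + \sigma_s g_s$
in which every $\sigma_i$ is a sum of squares in $\R[\bar X]$. It is called archimedean when it
contains $R^2 - |\bar X|^2$ for some $R > 0$, where $|\bar X|^2 = X_1^2 + \dots + X_n^2$.
Putinar proved that in this case it contains all the polynomials which are positive on $S$.

Nie and Schweighofer (\cite{NieSchw}), building on \cite{Schw}, bounded the degree of such a
certificate by an exponential function of the ratio between the norm of the polynomial and its
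minimum on $S$. Polynomial bounds were found later in \cite{BM}, \cite{BMP} and \cite{HVZ}, by
reduction to an effective Positivstellensatz on a cube or a simplex. For polynomials of bounded
degree, the sharp dependence on this ratio is given in the recent preprint \cite{ZG}; see also the
announcement \cite{Opt}.

The cylinder $S \times \R$ is not compact, so these results do not apply to it. Powers
(\cite{Pow}) obtained certificates of Schm\"udgen type on cylinders under a condition on the
leading coefficient, and Escorcielo and Perrucci (\cite{EP}) obtained certificates of Putinar type
under the same condition. Related results appear in \cite{EP2}, \cite{JP} and
\cite[Section 11]{SS}. To state the theorem of \cite{EP} we need the following definitions.

\begin{defn}
Let
$$
f = \sum_{0 \le i \le m} f_i(\bar X) Y^i
= \sum_{0 \le i \le m} \, \sum_{|\alpha| \le d}
\frac{|\alpha|!}{\alpha_1! \cdots \alpha_n!} \, a_{\alpha, i} \bar X^\alpha Y^i \in \R[\bar X, Y]
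$$
with $\deg_{\bar X} f = d$ and $\deg_Y f = m$. We say that $f$ is \emph{fully $m$-ic} on $S$ if
$f_m$ has no zero in $S$. For $S$ compact and non-empty, we put
$$
\|f\|_\bullet = \max_{\alpha, i} |a_{\alpha, i}|, \qquad
f^\bullet = \min \Big\{ \sum_{0 \le i \le m} f_i(\bar x) y^i z^{m-i} \ \Big| \
\bar x \in S, \ y^2 + z^2 = 1 \Big\}.
$$
\end{defn}

Suppose that $f$ is positive on $S \times \R$ and fully $m$-ic on $S$. Then $m$ is even and
$f_m > 0$ on $S$. The sum being minimized equals $z^m f(\bar x, y/z)$ if $z \ne 0$ and
$f_m(\bar x)$ if $z = 0$. Hence $f^\bullet > 0$ and
\begin{equation}\label{eq:margin}
f(\bar x, y) \ge f^\bullet \, (1 + y^2)^{m/2} \qquad \hbox{for all } (\bar x, y) \in S \times \R.
\end{equation}

\begin{notn}
For $k \ge 0$, we write $M_k$ for the set of polynomials
$\sigma_0 + \sigma_1 g_1 + \dots + \sigma_s g_s$ such that every $\sigma_i$ is a sum of squares in
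$\R[\bar X, Y]$ and $\deg(\sigma_0), \deg(\sigma_1 g_1), \dots, \deg(\sigma_s g_s) \le k$.
For even $m \ge 0$, we write $w_m = (1 + Y^2)^{m/2}$. The sum of the absolute values of the
coefficients of a polynomial $p$ is denoted by $\|p\|_1$.
\end{notn}

\begin{theorem}\label{thm:main}
Assume that $\emptyset \ne S \subset (-1,1)^n$ and that $M(g_1, \dots, g_s)$ is archimedean. There
is a constant $c \ge 2$, depending only on $g_1, \dots, g_s$, with the following property. If
$f \in \R[\bar X, Y]$, with $\deg_{\bar X} f = d$ and $\deg_Y f = m$, is positive on
$S \times \R$ and fully $m$-ic on $S$, then
$$
f \in M_{2m + c \, r^c}, \qquad \hbox{where} \qquad
r = \frac{\|f\|_\bullet (m+1) d^2 (3n)^d}{f^\bullet}.
$$
\end{theorem}

The main result of Escorcielo and Perrucci (\cite[Theorem 7]{EP}) is this statement with the degree
bound $c(m+1)2^{m/2}{\rm e}^{r^c}$. It follows from Theorem \ref{thm:main}, because for $c \ge 2$
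$$
2m + c \, r^c \le c(m+1) {\rm e}^{r^c} \le c(m+1) 2^{m/2} {\rm e}^{r^c}.
$$
The hypothesis on the leading coefficient cannot be dropped (\cite[Example 8]{EP}).

The proof in \cite{EP} follows \cite{NieSchw}. The set $S$ is moved into a simplex, and a multiple
of $w_m \sum_i g_i (g_i - 1)^{2k}$, with $k$ large, is subtracted from $f$ to make it positive over
the whole simplex. The degree and the norm of the new polynomial are estimated, it is homogenized,
and the effective version of P\'olya's Theorem from \cite{PR} is applied. Finally, Putinar's
Positivstellensatz is invoked to represent the resulting products of linear polynomials.

Our proof has none of these steps. We take a grid in a cube and sort its points into those which
are close to $S$ and, for each $i$, a set of points where $g_i$ is negative by a definite amount.
Let $t_i$ be the sum of the Bernstein polynomials attached to the latter set. A single lemma turns
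inequalities at the grid points into certificates on the cube. Applied to $f$, it reduces the
problem to certifying that each $t_i$ is small. Applied to $-g_i$, and multiplied by $t_i$, it
certifies exactly this. The lemma is used only for the given polynomials $f$ and $-g_i$, so the
norm of a polynomial of high degree never has to be estimated. This is why the exponential
disappears.

The argument gives the following proposition, from which Theorem \ref{thm:main} follows by a
dilation.

\begin{proposition}\label{prop:main}
Assume that $S \ne \emptyset$ and $1 - |\bar X|^2 \in M(g_1, \dots, g_s)$. There are constants
$c_1, L \ge 1$, depending only on $g_1, \dots, g_s$, with the following property. Let $d \ge 1$,
let $m$ be even and let $\varepsilon > 0$. If $f \in \R[\bar X, Y]$ satisfies
$\deg_{\bar X} f \le d$, $\deg_Y f \le m$ and $f \ge \varepsilon w_m$ on $S \times \R$, then
$f \in M_D$ with
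$$
D = 2m + c_1 \left( \frac{d \, \|f\|_1}{\varepsilon} \right)^{2L+2}.
$$
\end{proposition}

The case $m = 0$ includes Putinar's Positivstellensatz with a polynomial degree bound, although in
that case the exponents in \cite{HVZ} and \cite{ZG} are better.

\section{Proof of the main result}

Several of the ideas below come from earlier work. The weight $w_m$ and the treatment of $Y$ as a
parameter are as in \cite{EP}, which follows \cite{Pow}, and the \L{}ojasiewicz inequality plays
the same role as in \cite{Schw} and \cite{NieSchw}. Lemmas \ref{lem:local} and \ref{lem:glue} are
the proof of the Weierstrass approximation theorem by Bernstein and Korovkin (\cite{Ber},
\cite{Kor}), with certificates in place of inequalities. The Bernstein basis is used for Putinar's
Positivstellensatz in \cite{BMP}, there together with P\'olya's Theorem, and continuous partitions
of unity are used on the strip in \cite{Strip}. What is specific to the present proof is the choice
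of the multipliers $t_i^2$ and the way in which they are used.

We quote two facts without proof.

\begin{remark}\label{obs:sos}
A polynomial in $\R[Y]$ of degree at most $m$ which is non-negative on $\R$ is a sum of squares,
each of degree at most $m$ (\cite[Proposition 1.2.1]{Mar}).
\end{remark}

\begin{remark}\label{obs:loja}
If $u, v$ are continuous semialgebraic functions on a compact semialgebraic set and $u$ vanishes
wherever $v$ does, then $|u|^L \le \lambda |v|$ for some $L, \lambda \ge 1$ (\L{}ojasiewicz
inequality, \cite[Corollary 2.6.7]{BCR}). In particular, if $S \ne \emptyset$, there are
$L, \lambda \ge 1$ such that
$$
{\rm dist}(\bar a, S)^L \le \lambda \max\{0, -g_1(\bar a), \dots, -g_s(\bar a)\}
\qquad \hbox{for all } \bar a \in [-1,1]^n.
$$
\end{remark}

We compute in the preordering of the cube, where certificates can be multiplied.

\begin{notn}
We write $T_k$ for the set of finite sums of polynomials of degree at most $k$ of the form
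$q^2 \ell_1 \cdots \ell_h$, with $q \in \R[\bar X, Y]$, $h \ge 0$ and
$\ell_1, \dots, \ell_h \in \{1 \pm X_1, \dots, 1 \pm X_n\}$.
\end{notn}

Each $T_k$ is a convex cone, $T_k T_l \subset T_{k+l}$, and the elements of $T_k$ are non-negative
on $[-1,1]^n \times \R$. The next lemma is well known (compare \cite{BM}).

\begin{lemma}\label{lem:ball}
If $1 - |\bar X|^2 \in M_{c_0}$, then $T_k \subset M_{2k + c_0}$ for every $k$.
\end{lemma}

\begin{proof}{Proof:}
In a product $q^2 \ell_1 \cdots \ell_h$ of degree at most $k$, substitute
$$
1 \pm X_j = \frac12 \Big( (1 \pm X_j)^2 + \sum_{i \ne j} X_i^2 + (1 - |\bar X|^2) \Big)
$$
for each linear factor and expand. Every term has degree at most $2k$ and is either a square or a
square times $1 - |\bar X|^2$.
\end{proof}

We now certify that a polynomial varies little near a point. For $\bar a \in [-1,1]^n$ and
$\theta > 0$, let
$$
\rho_{\bar a, \theta} = \frac{\theta^2 + |\bar X - \bar a|^2}{2\theta}.
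$$

\begin{lemma}\label{lem:local}
Let $d \ge 1$, let $m$ be even and let $p \in \R[\bar X, Y]$ satisfy $\deg_{\bar X} p \le d$,
$\deg_Y p \le m$ and $\|p\|_1 \le 1$. For every $\bar a \in [-1,1]^n$ and $\theta > 0$,
$$
p - p(\bar a, Y) + d \, \rho_{\bar a, \theta} \, w_m \in T_{d+m+1}.
$$
\end{lemma}

\begin{proof}{Proof:}
Here $\pm$ means that an assertion holds for both signs. If $u \pm u' \in T_k$ and
$v \pm v' \in T_l$, then $uv \pm u'v' \in T_{k+l}$, by the standard identity
$$
2(uv \pm u'v') = (u + u')(v \pm v') + (u - u')(v \mp v').
$$
For $1 \le j \le n$ and $0 \le i \le m$ we have
$$
1 \pm a_j \in T_0, \qquad 1 \pm X_j \in T_1, \qquad
\rho_{\bar a, \theta} \pm (X_j - a_j) \in T_2, \qquad w_m \pm Y^i \in T_m,
$$
the third by completing the square and the fourth by Remark \ref{obs:sos}. Therefore
\begin{equation}\label{eq:term}
\rho_{\bar a, \theta} \, w_m \pm \bar a^\beta \bar X^\gamma (X_j - a_j) Y^i \in T_{d+m+1}
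\qquad \hbox{whenever } |\gamma| \le d - 1.
\end{equation}
Replacing the factors of $\bar X^\alpha$ by those of $\bar a^\alpha$ one at a time, we write
$(\bar X^\alpha - \bar a^\alpha) Y^i$ as a sum of $|\alpha|$ terms
$\bar a^\beta \bar X^\gamma (X_j - a_j) Y^i$ with $|\gamma| < |\alpha|$. So $p - p(\bar a, Y)$ is a
linear combination of such terms, with coefficients whose absolute values add up to at most $d$.
The lemma follows by adding the corresponding multiples of (\ref{eq:term}) and a non-negative
multiple of $\rho_{\bar a, \theta} \, w_m \in T_{m+2}$.
\end{proof}

These local certificates are glued by means of Bernstein polynomials.

\begin{notn}\label{not:bern}
Given $\theta > 0$, let $N = \lceil n / \theta^2 \rceil$. Let $G \subset [-1,1]^n$ be the grid of
points $\bar a$ with coordinates $a_j = -1 + 2k_j/N$, $k_j \in \{0, \dots, N\}$. For
$\bar a \in G$, let
$$
b_{\bar a} = \prod_{1 \le j \le n} \binom{N}{k_j}
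\Big( \frac{1 + X_j}{2} \Big)^{k_j} \Big( \frac{1 - X_j}{2} \Big)^{N - k_j} \in T_{nN}.
$$
\end{notn}

The formulas for the total mass, the mean and the variance of a binomial distribution give
\begin{equation}\label{eq:bern}
\sum_{\bar a \in G} b_{\bar a} = 1, \qquad
\sum_{\bar a \in G} b_{\bar a} \, |\bar X - \bar a|^2 = \frac{n - |\bar X|^2}{N}.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $p, d, m$ be as in Lemma \ref{lem:local}, let $\theta > 0$ and let $A \subset G$. For each
$\bar a \in A$, let $\mu_{\bar a} \in \R$ be such that $p(\bar a, Y) \ge \mu_{\bar a} w_m$ on $\R$.
Then
$$
\sum_{\bar a \in A} b_{\bar a} \, (p - \mu_{\bar a} w_m) + d \, \theta \, w_m \in T_{nN + d + m + 1}.
$$
\end{lemma}

\begin{proof}{Proof:}
By Remark \ref{obs:sos}, $p(\bar a, Y) - \mu_{\bar a} w_m \in T_m$ for $\bar a \in A$. Add this to
the polynomial in Lemma \ref{lem:local}, multiply by $b_{\bar a}$ and sum over $A$ to get
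$$
\sum_{\bar a \in A} b_{\bar a} \, (p - \mu_{\bar a} w_m)
+ d \, w_m \sum_{\bar a \in A} b_{\bar a} \, \rho_{\bar a, \theta} \in T_{nN + d + m + 1}.
$$
On the other hand, (\ref{eq:bern}) and $N\theta^2 \ge n$ show that
$$
\theta - \sum_{\bar a \in A} b_{\bar a} \, \rho_{\bar a, \theta}
= \frac{N\theta^2 - n + |\bar X|^2}{2N\theta}
+ \sum_{\bar a \in G \setminus A} b_{\bar a} \, \rho_{\bar a, \theta} \in T_{nN+2}.
$$
Multiply the second polynomial by $d \, w_m$ and add it to the first.
\end{proof}

\begin{proof}{Proof of Proposition \ref{prop:main}:}
After multiplying by positive constants, we may assume that $\|g_i\|_1 \le 1$ for all $i$ and,
rescaling $\varepsilon$ along with $f$, that $\|f\|_1 = 1$. Then $|f| \le w_m$ on
$[-1,1]^n \times \R$. As $\emptyset \ne S \subset [-1,1]^n$, this gives $\varepsilon \le 1$.
Let $d_g \ge 1$ bound the degrees of the $g_i$, take $L, \lambda$ from Remark \ref{obs:loja}, and set
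$$
\eta = \frac{\varepsilon}{2d}, \qquad \delta = \frac{\eta^L}{\lambda}, \qquad
\tau = \frac{\eta}{2s+1}, \qquad \theta = \frac{\delta \tau}{d_g} \le \tau.
$$
We use Notation \ref{not:bern} with this $\theta$. By Remark \ref{obs:loja}, the grid $G$ splits
into disjoint, possibly empty, sets $A_0, A_1, \dots, A_s$ such that
$$
{\rm dist}(\bar a, S) \le \eta \ \hbox{ for } \bar a \in A_0, \qquad
g_i(\bar a) \le -\delta \ \hbox{ for } \bar a \in A_i, \ 1 \le i \le s.
$$
Let $t_i = \sum_{\bar a \in A_i} b_{\bar a} \in T_{nN}$.

We first apply Lemma \ref{lem:glue} to $f$, with $A = G$. If $\bar a \in A_0$, choose
$\bar x \in S$ with $|\bar a - \bar x| \le \eta$, so that $\rho_{\bar x, \eta}(\bar a) \le \eta$.
Lemma \ref{lem:local} for the point $\bar x$ and the parameter $\eta$, evaluated at $(\bar a, y)$,
gives
$$
f(\bar a, y) \ge f(\bar x, y) - d\eta \, w_m(y) \ge d\eta \, w_m(y) \qquad \hbox{for all } y \in \R.
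$$
So we can take $\mu_{\bar a} = d\eta$ on $A_0$. At the other points of $G$ we can take
$\mu_{\bar a} = d\eta - 2$, since this number is less than $-1$. We obtain
$$
P_0 := f - \Big( d\eta - d\theta - 2 \sum_{1 \le i \le s} t_i \Big) w_m \in T_{nN + d + m + 1},
$$
and we rewrite this as
\begin{equation}\label{eq:f}
f = P_0 + (d\eta - d\theta - 2s\tau) \, w_m + 2 w_m \sum_{1 \le i \le s} (\tau - t_i).
\end{equation}
Here $d\eta - d\theta - 2s\tau \ge d(\eta - (2s+1)\tau) = 0$, so it only remains to represent the
polynomials $\tau - t_i$.

For $1 \le i \le s$, we apply Lemma \ref{lem:glue} to $-g_i$, with $(d_g, 0)$ in place of $(d, m)$,
$A = A_i$ and $\mu_{\bar a} = \delta$. Since $d_g \theta = \delta\tau$, we obtain
$$
P_i := \delta(\tau - t_i) - t_i g_i \in T_{nN + d_g + 1}.
$$
Multiplication by $t_i$ turns the coefficient of $g_i$ into a square:
$\delta \, t_i (\tau - t_i) = t_i P_i + t_i^2 g_i$. As
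$\tau(\tau - t_i) = (\tau - t_i)^2 + t_i(\tau - t_i)$, it follows that
\begin{equation}\label{eq:t}
\tau - t_i = \frac{1}{\tau} (\tau - t_i)^2 + \frac{1}{\delta\tau} \, t_i P_i
+ \frac{1}{\delta\tau} \, t_i^2 g_i.
\end{equation}
The first two terms on the right lie in $T_{2nN + d_g + 1}$. Substituting (\ref{eq:t}) in
(\ref{eq:f}), we conclude that
$$
f - \frac{2}{\delta\tau} \sum_{1 \le i \le s} w_m t_i^2 \, g_i \in T_k, \qquad
\hbox{where } k = 2nN + d + d_g + m + 1.
$$
Each $w_m t_i^2$ is a sum of squares and $\deg(w_m t_i^2 g_i) \le k$. Fix $c_0$ with
$1 - |\bar X|^2 \in M_{c_0}$. By Lemma \ref{lem:ball}, $f \in M_{2k + c_0}$. Finally,
$$
N = \Big\lceil n \big( (2s+1) \lambda d_g \big)^2 (2d/\varepsilon)^{2L+2} \Big\rceil
\qquad \hbox{and} \qquad 1 \le d \le d/\varepsilon,
$$
so $2k + c_0 \le 2m + c_1 (d/\varepsilon)^{2L+2}$ for a constant $c_1$ which depends only on
$n, s, d_g, c_0, L$ and $\lambda$.
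\end{proof}

\begin{proof}{Proof of Theorem \ref{thm:main}:}
If $d = 0$, then $f \in M_m$ by Remark \ref{obs:sos}. Suppose $d \ge 1$. For any $\bar x \in S$,
(\ref{eq:margin}) and the multinomial theorem give
$$
f^\bullet \le f(\bar x, 0) \le \|f\|_1 \le \|f\|_\bullet (m+1) \sum_{0 \le j \le d} n^j
\le \|f\|_\bullet (m+1) (2n)^d.
$$
Hence the two numbers $(3/2)^d$ and $d\|f\|_1/f^\bullet$ are at least $1$ and their product is at
most $r$. In particular, each of them is at most $r$.

Fix $\nu \in \N$, independently of $f$, such that $R^2 - |\bar X|^2 \in M(g_1, \dots, g_s)$ for
$R = (3/2)^\nu$. The quadratic module generated by the polynomials $g_i(R\bar X)$ contains
$1 - |\bar X|^2$. By (\ref{eq:margin}), Proposition \ref{prop:main} applies to these polynomials
and to $\tilde f = f(R\bar X, Y)$, with $\varepsilon = f^\bullet$. Since
$$
\frac{d \, \|\tilde f\|_1}{f^\bullet} \le R^d \, \frac{d \, \|f\|_1}{f^\bullet} \le r^{\nu+1},
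$$
it yields a representation of $\tilde f$ of degree at most $2m + c_1 r^{(\nu+1)(2L+2)}$.
Substituting $\bar X / R$ for $\bar X$, we get a representation of $f$ of the same degree. As
$r \ge 1$, the theorem holds with $c = \max\{c_1, (\nu+1)(2L+2)\}$.
\end{proof}

\begin{remark}
The fact that $Y$ is a single variable enters the proof of Proposition \ref{prop:main} only through
Remark \ref{obs:sos}. The proposition therefore holds, with the same proof, for variables
$Y_1, \dots, Y_l$ and $w_m = (1 + Y_1^2 + \dots + Y_l^2)^{m/2}$, whenever all non-negative
polynomials of degree at most $m$ in $l$ variables are sums of squares. This is so for $m = 2$ and,
by Hilbert's theorem (\cite{Hil}), for $(l, m) = (2, 4)$. Cylinders with several unbounded
directions are studied in \cite{EP2}.
\end{remark}

\end{document}
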